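# Exact Cancellation of Local Backgrounds in the Search for Chiral Magnetic and Vortical Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge correlations used to search for the Chiral Magnetic Effect (CME) in heavy ion collisions contain a large background from resonance decays and local charge conservation. We show that Lorentz symmetry cancels this background exactly whenever its sources have finitely many multipoles in their own rest frames. For each $s\ge0$ we construct a differential operator that annihilates the pair spectrum of every superposition of sources with multipoles up to $s$. The resulting correlators can be measured in a finite acceptance, contain no fitted coefficient, and require no knowledge of the flow or of the source spectra. The case $s=0$ removes all unpolarized decays and isotropic local charge conservation. The case $s=2$ also removes vector meson spin alignment and the effects of an arbitrary freeze-out surface. We prove that the freeze-out signals of the CME, the Chiral Magnetic Wave and the Chiral Vortical Effect survive for every $s$, and that the construction exhausts all polynomial weights. We also bound the residual caused by a finite separation of balancing charges. The work is analytic, and the statistical reach of a real detector is not evaluated.

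## 1 Introduction

A chirality imbalance in a magnetic field drives an electric current along the field [1,2]. In a non-central nuclear collision this current creates a charge dipole across the reaction plane $\Psi$. Its sign fluctuates, so it is sought in the correlator $\gamma=\langle\cos(\phi_1+\phi_2-2\Psi)\rangle$ [3]. Resonance decays and local charge conservation (LCC) also contribute to $\gamma$ when their sources have elliptic flow $v_2$ [3,4]. Following [5], the status report of Kharzeev, Liao, Voloshin and Wang [1] summarized the problem as

$$\gamma=\kappa v_2F-H,\qquad \delta\equiv\langle\cos(\phi_1-\phi_2)\rangle=F+H. \tag{1}$$

Here $H$ is the signal and $F$ is the background. The unknown coefficient $\kappa$ prevented a definite conclusion. The searches for the Chiral Magnetic Wave (CMW) and the Chiral Vortical Effect (CVE) have similar backgrounds.

Several methods have since been developed; see [6] for a review.

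- Event shape engineering [7] and the comparison of spectator and participant planes [8] assume that the background is proportional to a measured $v_2$. With them, ALICE has obtained 95% upper limits on the CME fraction of 6–7% and 33%, respectively [9].
- Isobar collisions give a limit of about 10% after an estimated baseline is applied [10].
- Event shape selection [11] and a recently proposed hexadecapole observable [12] have residual backgrounds that are assessed with models.
- Pair kinematics has been used through the invariant mass [13] and the pair rest frame [14]. The latter is the closest precursor of this work. It exploits the isotropy of an unpolarized two-body decay, but its observables retain backgrounds from flow and spin.

The spin alignment of vector mesons is a particular difficulty, because it contributes even when $v_2=0$ [14,15].

In this paper we replace Eq. (1) by an identity in which the local background is absent:

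$$\Gamma[D_s\psi]=\int (D_s\psi)\,S. \tag{2}$$

Here $\Gamma[W]$ is the charge correlator with pair weight $W$, $D_s$ is a universal differential operator, and $\psi$ is any smooth function supported inside the acceptance. The function $S$ is the event-by-event covariance of the mean net-charge spectrum, which is the counterpart of $H$. Equation (2) holds for all background sources with rest-frame multipoles up to $s$, however their velocities are distributed. To our knowledge, no earlier CME observable has an exact cancellation of this generality.

Several ingredients are borrowed. The representation theory is classical [16]. Weights whose mean does not depend on the velocity of a decaying parent were introduced for mass measurements in [17]. Lorentz Casimirs and transverse spin are used to organize energy correlators [18]. The preservation of rest-frame multipoles by decays underlies [19]. Our construction is also analogous to John's condition in tomography and to the $B$-mode test in cosmology [20].

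The paper is organized as follows. Section 2 explains the idea in an elementary example, and Section 3 derives Eq. (2). Section 4 shows that the anomalous signals survive. Section 5 treats the remaining backgrounds and the use of the method in experiment.

## 2 Background Cancellation for Pedestrians

We measure all azimuths from the estimated reaction plane and write

$$p^+=E+p_z,\qquad \tilde p=p_x+ip_y=p_Te^{i\phi},$$

with the same notation for four-velocities.

### 2.1 The origin of the background

Let two particles be emitted independently and isotropically by fluid cells with four-velocities $u_1$ and $u_2$. Isotropy implies $\langle p^\mu p^\nu\rangle=Au^\mu u^\nu+Bg^{\mu\nu}$. The metric term does not contribute to $(p^+)^2$, $p^+\tilde p$ or $\tilde p^{\,2}$. In these three products the momentum can therefore be replaced by the flow velocity, up to the factor $A$.

For a momentum-weighted version of $\gamma$ this gives

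$$W_\gamma=p_1^+p_2^+\,p_{1T}p_{2T}\cos(\phi_1+\phi_2),\qquad \langle W_\gamma\rangle=A_1A_2\,u_1^+u_2^+\,{\rm Re}(\tilde u_1\tilde u_2). \tag{3}$$

Balancing charges from one cell have $u_1=u_2=u$. Their contribution is proportional to $\cos2\phi_u$, and elliptic flow gives it a nonzero average.

### 2.2 A weight without it

Consider instead

$$W_2=-\tfrac12{\rm Re}\,(p_1^+\tilde p_2-p_2^+\tilde p_1)^2=W_\gamma-\tfrac12\left[(p_1^+p_{2T})^2\cos2\phi_2+(p_2^+p_{1T})^2\cos2\phi_1\right]. \tag{4}$$

The same replacement gives

$$\langle W_2\rangle=-\tfrac12A_1A_2\,{\rm Re}\,(u_1^+\tilde u_2-u_2^+\tilde u_1)^2. \tag{5}$$

This vanishes at $u_1=u_2$, whatever the flow and the spectra may be.

The CME produces a correlation proportional to $\sin\phi_1\sin\phi_2$. The bracket in Eq. (4) is orthogonal to it, so $W_2$ and $W_\gamma$ have the same CME signal.

The statistical variance is proportional to $\langle W^2\rangle$ for independent particles. For uniform azimuths,

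$$\frac{\langle W_2^2\rangle}{\langle W_\gamma^2\rangle}=1+\frac{\langle(p^+)^4\rangle\langle p_T^4\rangle}{2\langle(p^+)^2p_T^2\rangle^2}.$$

In the nonrelativistic thermal limit this ratio equals 2, so the error bar grows by $\sqrt2$.

This example requires complete momentum coverage, and it does not remove spin alignment. The general construction overcomes both restrictions.

## 3 Local Sources and Lorentz Symmetry

### 3.1 The correlator

Consider two identified species, possibly the same, with nonzero masses and charges $q=\pm1$. The charge may be electric or baryonic. Integrals over pairs use the invariant measure $d^3p_1d^3p_2/(E_1E_2)$. Define

$$\Gamma[W]=\Big\langle\sum_{a\ne b}q_aq_bW(p_a,p_b)\Big\rangle_{\rm same\ event}-\Big\langle\sum_{a,b}q_aq_bW(p_a,p_b)\Big\rangle_{\rm mixed\ events}. \tag{6}$$

Tracks are weighted by their inverse efficiency. The choice $W=\cos(\phi_1+\phi_2)$ gives the usual difference between same-charge and opposite-charge correlations, up to normalization.

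Let $\xi$ denote the macroscopic state of an event, including its flow, freeze-out surface and chemical potentials. We include the measured plane and centrality in $\xi$. This assumes that they come from detectors, such as spectator calorimeters, that do not see the decay products of the sources under study.

At fixed $\xi$, let $g_\xi(p)$ be the mean net-charge spectrum. Write the charge-weighted pair spectrum as $g_\xi(p_1)g_\xi(p_2)+k_\xi(p_1,p_2)$. Averaging over events gives

$$\Gamma[W]=\int W\,\big(S+\langle k_\xi\rangle\big),\qquad S(p_1,p_2)={\rm Cov}_\xi\big(g_\xi(p_1),g_\xi(p_2)\big). \tag{7}$$

The fluctuating dipole is contained in $S$. Decays and LCC are contained in $k_\xi$. In a Poisson cluster model, $k_\xi$ is the superposition of the pair distributions of the individual clusters.

### 3.2 The rank of a source

Go to the rest frame of a four-velocity $u$ and rotate both momenta together. Under these rotations, any pair distribution decomposes into multipoles $l=0,1,2,\dots$. We denote the projectors by $P_l^u$. They are averages over the rotation group, weighted by its characters.

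We say that a source has **rank at most $s$** if, for some $u$, it contains only multipoles $l\le s$. Its dependence on the two rest-frame energies and on the opening angle is unrestricted. Signed measures are allowed, so sharp resonances are included.

A **local background of rank $s$** is any superposition of such sources with finite total absolute weight. Each source has its own $u$, and the distribution of $u$ is arbitrary.

Two rules determine the ranks of the standard backgrounds.

1. The rank of a product is at most the sum of the ranks, by the addition of angular momenta.
2. Decays do not raise the rank, because the map from the parent's momentum and spin distribution to the daughters' distribution commutes with rotations.

The spin density matrix of a particle of spin $S_R$ has multipoles up to $2S_R$. A Cooper–Frye factor $p\cdot d\Sigma$ has multipoles up to 1. A shear correction $\pi^{\mu\nu}p_\mu p_\nu$, multiplied by any function of $p\cdot u$, has multipoles up to 2. Hence:

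| Source, including subsequent decays | Rank at most |
|---|---|
| Unpolarized resonance or isotropic cluster, with any number of daughters | 0 |
| Balancing charges emitted isotropically from a common velocity, as in the local limit of [4] | 0 |
| Resonance of spin $S_R$ with arbitrary polarization | $2S_R$ |
| Balancing charges from one ideal Cooper–Frye cell, with arbitrary $d\Sigma$ | 2 |
| The same cell, with a shear correction for each particle | 6 (4 at linear order) |

### 3.3 The cancellation identity

The generators of rotations and boosts of the pair are

$$\mathbf J=-i\sum_{a=1,2}\mathbf p_a\times\nabla_a,\qquad \mathbf K=-i\sum_{a=1,2}E_a\nabla_a,$$

where the derivatives are taken on the mass shell. The two Casimir operators are

$$C_1=\mathbf J^2-\mathbf K^2,\qquad C_2=\mathbf J\cdot\mathbf K=(E_1\mathbf p_2-E_2\mathbf p_1)\cdot(\nabla_1\times\nabla_2). \tag{8}$$

The last form follows because $\mathbf J_a\cdot\mathbf K_a=0$ for each particle separately. Define

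$$D_s=C_2\prod_{n=1}^{s}\left[n^4-n^2(C_1+1)-C_2^2\right],\qquad D_0=C_2. \tag{9}$$

**Result 1 (cancellation).** *Let $k$ be a local background of rank $s$. For every smooth, compactly supported $\psi$,*

$$\int k\,D_s\psi=0. \tag{10}$$

*Consequently Eq. (2) holds whenever the $k_\xi$ are local backgrounds of rank $s$.*

The derivation has three steps.

*Eigenvalues.* The operator $D_s$ is real and commutes with proper Lorentz transformations. It is symmetric, since the generators preserve the invariant measure.

Polynomials of bounded degree in $p_1^\mu,p_2^\mu$ form a finite-dimensional representation of the Lorentz group. It is a direct sum of irreducible representations $(j,j')$ with integer $j-j'$ [16]. On $(j,j')$, the squares of $(\mathbf J\pm i\mathbf K)/2$ equal $j(j+1)$ and $j'(j'+1)$, and the multipoles present are $l=|j-j'|,\dots,j+j'$.

Put $m=j-j'$ and $c=j+j'+1$. Then $C_1+1=m^2+c^2$ and $C_2=-imc$, so $D_s$ acts as the number

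$$d_s(j,j')=-imc\prod_{n=1}^s(n^2-m^2)(n^2-c^2). \tag{11}$$

Since $c>|m|$, this number vanishes if and only if $|m|\le s$.

*An operator identity.* A multipole $l\le s$ occurs only in representations with $|m|\le s$. Therefore

$$P_l^uD_s=D_sP_l^u=0\qquad(l\le s) \tag{12}$$

on polynomials, in every frame $u$.

Any smooth function is a limit of polynomials, with uniform convergence of all derivatives on compact sets. Both $D_s$ and the rotation average $P_l^u$ are continuous for this convergence. Hence Eq. (12) holds on all smooth functions.

*Integration.* For a single source of rank at most $s$ in the frame $u$,

$$\int k\,D_s\psi=\sum_{l\le s}\int k\,P_l^uD_s\psi=0.$$

The weight $D_s\psi$ is bounded and does not depend on $u$. We may therefore sum over sources, which proves Eq. (10). Equation (2) follows from Eq. (7).

For example, every superposition of isotropic sources obeys

$$\left(\frac{\mathbf p_2}{E_2}-\frac{\mathbf p_1}{E_1}\right)\cdot(\nabla_1\times\nabla_2)\,k=0. \tag{13}$$

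A differential operator does not enlarge the support of a function. If $\psi$ vanishes outside the acceptance, so does the weight $D_s\psi$, and the cuts do not spoil the cancellation. The cancellation also holds separately for each $\xi$. It is therefore unaffected by flow fluctuations, flow decorrelation and the resolution of the event plane.

### 3.4 Completeness

**Result 2 (completeness).** *A polynomial weight $W$ has zero integral against every compactly supported source of rank at most $s$ if and only if $W=D_s\psi$ for a polynomial $\psi$.*

Sufficiency follows from Eq. (12). For necessity, note that $P_l^uf$ is an allowed source for every smooth, compactly supported $f$ and every $l\le s$. Thus $P_l^uW=0$ for all $u$ and all $l\le s$.

The polynomials of bounded degree with this property form a Lorentz-invariant subspace. Its irreducible components contain no multipole $l\le s$, so they all have $|j-j'|>s$. By Eq. (11), $D_s$ is invertible on this subspace.

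### 3.5 Explicit weights

The complex vector

$$\mathbf Z=E_1\mathbf p_2-E_2\mathbf p_1-i\,\mathbf p_1\times\mathbf p_2$$

is the self-dual part of $p_1\wedge p_2$. Lorentz transformations act on it as complex rotations. Its harmonic polynomials of degree $l$ span the representation $(l,0)$, which contains only the multipole $l$. They cancel all sources of rank below $l$.

Since $\tilde Z=Z_x+iZ_y=p_1^+\tilde p_2-p_2^+\tilde p_1$, the first two even examples of second azimuthal harmonic are

$$Y_2=\tilde Z^2,\qquad Y_4=\tilde Z^2\,(7Z_z^2-\mathbf Z\cdot\mathbf Z). \tag{14}$$

The first reproduces Eq. (4). The second cancels all sources of rank up to 3. These include spin-aligned $\rho$ mesons and ideal Cooper–Frye LCC.

To adapt these weights to a detector, choose a smooth real cutoff $\chi$ supported in the acceptance and use

$$W={\rm Re}\,\frac{D_s(\chi Y_l)}{d_s(l,0)},\qquad l>s. \tag{15}$$

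This weight equals ${\rm Re}\,Y_l$ in the interior of the region where $\chi=1$. Its boundary terms compensate exactly for the background pairs that are lost. The simplest case, $s=0$ and $l=2$, is $W=-\tfrac16C_2(\chi\,{\rm Im}\,Y_2)$.

## 4 Anomalous Chiral Effects in the New Correlators

We now show that the cancellation does not remove the signal. As in [1], anomalous transport is described by a small, fluctuating chemical potential $\mu(x)$ at freeze-out. We include the Cooper–Frye flux factor and drop overall constants, so that

$$g(p)=\int_\Sigma p\cdot d\Sigma\;e^{-p\cdot u/T}\,\mu(x). \tag{16}$$

Take a blast wave at fixed proper time, with $r\le R$, $|\eta|\le\eta_{\max}$ and

$$u=(\cosh\rho\cosh\eta,\ \sinh\rho\cos\varphi,\ \sinh\rho\sin\varphi,\ \cosh\rho\sinh\eta).$$

The flow rapidity $\rho(r)$ is continuous and increases strictly from $0$ to $\rho_0>0$.

Let $G(x_1,x_2)={\rm Cov}(\mu(x_1),\mu(x_2))$ be bounded, and continuous near the edge $r_1=r_2=R$. A superscript $(2)$ denotes the second harmonic under a joint rotation about the beam. By the symmetry of the blast wave, $S^{(2)}$ is obtained by applying Eq. (16) to both arguments of $G^{(2)}$.

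**Result 3 (survival of the signal).** *Suppose $G^{(2)}$ is not identically zero on pairs of edge points. Then, for every $s$ and every azimuthally complete acceptance with nonempty interior, there is a second-harmonic $\psi$ supported in that acceptance with $\int(D_s\psi)S>0$.*

The idea is that fast particles point back to their emission points, and $C_2$ detects that these points differ.

By continuity, we can choose edge points $x_1^*,x_2^*$ with $G^{(2)}(x_1^*,x_2^*)\ne0$, $\eta_1^*\ne\eta_2^*$ and $\sin(\varphi_1^*-\varphi_2^*)\ne0$. Take momenta with $p_{aT}=\lambda$, $y_a=\eta_a^*$ and $\phi_a=\varphi_a^*$. As $\lambda\to\infty$,

$$p_a=\lambda n_a+O(1/\lambda),\qquad n_a=\tau_a+e_a,$$

where $\tau_a=(\cosh y_a,0,0,\sinh y_a)$ and $e_a=(0,\cos\phi_a,\sin\phi_a,0)$. On the freeze-out surface,

$$n_a\cdot u=\cosh\rho\cosh(y_a-\eta)-\sinh\rho\cos(\phi_a-\varphi)\ \ge\ e^{-\rho_0},$$

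with equality only at $x_a^*$. The positive measure

$$w=(p_1\cdot d\Sigma_1)(p_2\cdot d\Sigma_2)\,e^{-(p_1\cdot u_1+p_2\cdot u_2)/T},$$

once normalized, therefore concentrates at $(x_1^*,x_2^*)$.

By Eq. (8), $C_2$ multiplies the exponential in $w$ by

$$\omega=\det(p_1,p_2,u_1,u_2)/T^2.$$

A generator acting on the exponential supplies one power of momentum. A generator acting on a polynomial prefactor supplies none. The highest-order term of $D_s$ is $(-1)^sC_2^{2s+1}$, and the flux factors are bounded below by a positive multiple of $\lambda$. Hence, uniformly on the surface,

$$D_sw=\left[(-1)^s\omega^{2s+1}+O(\lambda^{4s+1})\right]w.$$

At the concentration point $u_a=n_a\cosh\rho_0-e^{-\rho_0}e_a$, so

$$\det(n_1,n_2,u_1,u_2)=e^{-2\rho_0}\det(\tau_1,\tau_2,e_1,e_2)=e^{-2\rho_0}\sinh(y_2-y_1)\sin(\phi_2-\phi_1).$$

Integrating against $G^{(2)}$ gives

$$\frac{D_sS^{(2)}}{S^{(2)}}=(-1)^s\left[\frac{\lambda^2e^{-2\rho_0}}{T^2}\sinh(y_2-y_1)\sin(\phi_2-\phi_1)\right]^{2s+1}\big(1+o(1)\big). \tag{17}$$

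Thus $D_sS^{(2)}$ is not identically zero. It is real-analytic on the connected pair momentum space, because the surface is compact. It therefore cannot vanish on any open set, even at low momenta.

Choose a nonzero, rotation-invariant smooth cutoff $\chi\ge0$ inside the acceptance, and put $\psi=\chi D_sS^{(2)}$. The symmetry of $D_s$ and the orthogonality of harmonics give

$$\int(D_s\psi)\,S=\int\chi\,\big(D_sS^{(2)}\big)^2>0. \tag{18}$$

This proves Result 3. For fixed $\psi$, the left side depends continuously on the flow and the surface. It stays positive under a sufficiently small elliptic deformation.

### 4.1 Chiral Magnetic Effect

The dipole of [1] is $\mu=\mu_e\sin\varphi$. We allow $\mu_e$ to depend on $\eta$, with any continuous, nonzero covariance $h(\eta_1,\eta_2)$. Then

$$G^{(2)}=-\tfrac12h\cos(\varphi_1+\varphi_2),$$

and Result 3 applies.

A closed-form example is a ring of isotropic emitters at $\eta=0$ with transverse four-velocity $u_T$. The polynomial $Y_l$ is a combination of powers $(\boldsymbol\epsilon\cdot\mathbf Z)^l$ with $\boldsymbol\epsilon\cdot\boldsymbol\epsilon=0$. As a function of either momentum, each such power has the form $(N\cdot p)^l$ with $N$ null. Its isotropic average is a positive constant times $(N\cdot u)^l$. The response to $Y_l$ is therefore proportional to $Y_l(u_1,u_2)$.

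With $z=\cos(\varphi_1-\varphi_2)$,

$$Y_4(u_1,u_2)=2(1+u_T^2)\,u_T^4\,(1-z)^2\left[2+u_T^2(8+6z)\right]e^{i(\varphi_1+\varphi_2)}.$$

Averaging around the ring gives

$$\langle\sin\varphi_1\sin\varphi_2\,{\rm Re}\,Y_4\rangle=-\tfrac32\,u_T^4(1+u_T^2)(1+2u_T^2). \tag{19}$$

The corresponding value for $Y_2$ is $\tfrac12u_T^2(1+u_T^2)$. Radial flow is thus what keeps the dipole visible after all backgrounds of rank 2 have been removed.

### 4.2 Chiral Magnetic Wave

The CMW produces $\mu=\mu_0[1-2\tilde\mu_2\cos2\varphi]$, where $\mu_0$ fluctuates [1,21]. Here

$$G^{(2)}=-2\tilde\mu_2\,{\rm Cov}\big(\mu_0(\eta_1),\mu_0(\eta_2)\big)\,(\cos2\varphi_1+\cos2\varphi_2),$$

so Result 3 applies again. The LCC background to the charge-asymmetry slope [22] comes from the same pair distribution $k_\xi$, and Eq. (10) removes its local part.

### 4.3 Chiral Vortical Effect

For the CVE [23], take $q$ to be the baryon number and use, for example, $\Lambda$–$p$ pairs. The signal is the dipole of Section 4.1 in the baryon chemical potential. Local baryon number conservation has the ranks listed in Section 3.2. None of the derivations required equal masses.

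## 5 Experimental Considerations

### 5.1 Finite separation of balancing charges

Diffusion carries balancing charges into cells with different velocities. Start from a source $k_0$ of rank $r\le s$ in the frame $u$, with $\|k_0\|=\int|k_0|$. Boost particle 2 by a rapidity vector $\boldsymbol\zeta$, drawn from a probability density $b(\boldsymbol\zeta)$ in that frame. Call the resulting source $k$.

**Result 4 (residual).** *Let $W=D_s\psi$ and $N=s-r+1$. Then*

$$\Big|\int kW\Big|\le\|k_0\|\,\sup|W|\;\inf_{b'}\int|b-b'|\,d^3\zeta, \tag{20}$$

$$\Big|\int kW\Big|\le\|k_0\|\,\frac{\langle|\boldsymbol\zeta|^N\rangle}{N!}\,\sup\big|(\hat{\mathbf n}\cdot\mathbf K_2)^NW\big|. \tag{21}$$

*In Eq. (20), $b'$ runs over integrable functions with multipoles up to $s-r$. In Eq. (21), $\mathbf K_2$ generates boosts of particle 2 in the frame $u$, and the supremum is over momenta and unit vectors $\hat{\mathbf n}$.*

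For Eq. (20), the map $(b,k_0)\mapsto k$ is bilinear and commutes with rotations. The source built from $b'$ has rank at most $s$ and drops out. The source built from $b-b'$ has norm at most $\|k_0\|\int|b-b'|$.

For Eq. (21), move the boost onto $W$ and apply Taylor's theorem in $|\boldsymbol\zeta|$. The vector operator $\mathbf K_2$ changes a multipole by at most one. By Eq. (12), $W$ contains only multipoles above $s$. The Taylor terms of order below $N$ therefore contain only multipoles above $r$, and they integrate to zero against $k_0$. The remainder gives the bound.

Equation (20) shows that **an isotropic separation of any size cancels exactly**. Only the anisotropy of the separation matters.

For a Gaussian $b\propto\exp[-\boldsymbol\zeta\cdot(1+\varepsilon Q)\boldsymbol\zeta/2\sigma^2]$, the term of order $\varepsilon^i$ has multipoles up to $2i$. The right side of Eq. (20) is then $O(\varepsilon^{\lfloor(s-r)/2\rfloor+1})$, uniformly in $\sigma$. The background in $\gamma$, by contrast, is already present at zero separation.

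The weights of Section 2 allow an exact comparison, for complete acceptance. Let the two partners have the same transverse flow speed. Let their flow rapidities and flow directions differ by centered Gaussian variables $\Delta\eta$ and $\Delta\varphi$, with variances $\sigma_\eta^2$ and $\sigma_\varphi^2$. Assume that these variables are independent of each other and of the mean position of the pair. This is a separation model of the type used in [4].

In Eq. (5) we have

$$-\tfrac12(u_1^+\tilde u_2-u_2^+\tilde u_1)^2=u_1^+u_2^+\tilde u_1\tilde u_2\,\big[1-\cosh(\Delta\eta-i\Delta\varphi)\big].$$

The prefactor depends only on the mean position. For any elliptic modulation of the source density, it follows that

$$\frac{\Gamma_{\rm LCC}[W_2]}{\Gamma_{\rm LCC}[W_\gamma]}=1-e^{(\sigma_\eta^2-\sigma_\varphi^2)/2}, \tag{22}$$

while the dipole signal is unchanged. If $|\sigma_\eta^2-\sigma_\varphi^2|\le0.2$, less than 11% of this background remains. If $\sigma_\eta>\sigma_\varphi$, the remainder has the sign opposite to the original background.

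### 5.2 Combination with existing methods

The two-plane method [8] is linear in the pair spectrum, so it can be applied with any weight. Let $a=v_2\{{\rm SP}\}/v_2\{{\rm PP}\}$, where SP and PP denote the spectator and participant planes, each measured as required in Section 3.1. Consider

$$\Gamma_{\rm SP}[D_s\psi]-a\,\Gamma_{\rm PP}[D_s\psi]. \tag{23}$$

A local background of rank $s$ vanishes in each term. A background whose second harmonic is proportional to the elliptic flow vector cancels in the difference. Under the usual assumption that the signal relative to PP is $a$ times the signal relative to SP, a fraction $1-a^2$ of the latter remains.

Equation (23) thus cancels a strictly larger class of backgrounds than the two-plane method alone. For $s\ge2$, the larger class includes vector meson spin alignment.

### 5.3 Limitations and future studies

- **Other sources of $S$.** Initial charge fluctuations, electric fields, and net charge combined with flow fluctuations also contribute to $S$. A nonzero result would need further tests before it could be attributed to the anomaly.
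- **Sources of unbounded rank.** Jets, anisotropic diffusion, and non-polynomial cutoffs on the Cooper–Frye formula need not have finite rank. Femtoscopic correlations can be avoided by supporting $\psi$ away from low invariant mass.
- **Small domains.** A pointlike CME dipole is itself a local source, of rank 2 if the flux factor is ignored. Large $s$ therefore selects charge separation on the scale of the fireball. Microscopic domains should be sought with $s=0$ or $1$.
- **Statistical cost.** The operator $D_s$ has order $4s+2$, and its weights will become noisier as $s$ grows or the acceptance shrinks. Result 3 proves that the signal is nonzero. It does not establish that present data samples suffice. That question requires an optimization of $\psi$ for a given detector.
- **Control measurements.** Equation (10) holds for every azimuthal harmonic. The zeroth and third harmonics can be used to look for violations of the finite-rank assumption in data.

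## 6 Summary and Outlook

The term $\kappa v_2F$ in Eq. (1) depends on the choice of pair weight. With the weights $D_s\psi$, it vanishes identically for all sources of rest-frame rank up to $s$, for any flow and inside a finite acceptance. These sources include unpolarized and polarized decays and charge conservation within a viscous freeze-out cell. No other polynomial weights have this property.

The freeze-out signals of the CME, CMW and CVE survive for every $s$. Separated balancing charges contribute only through the anisotropy of their separation, and their contribution obeys explicit bounds. The next step is to evaluate the weights of Eq. (15) in event generators and to determine the largest $s$ that the RHIC and LHC data can support.
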